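\documentclass[11pt]{article}
\usepackage{latexsym,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{{\bf R}}
\newcommand{\oO}{\overline{\Omega}}
\newcommand{\pO}{\partial\Omega}

\begin{document}

\title{A short proof of the solvability of the heat equation\\
with a nonlinear boundary condition\\
in uniformly local $L^r$ spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Ishige and Sato on the heat equation
with a nonlinear boundary condition and uniformly local $L^r$ initial data.
The solution is obtained by Picard iteration from one pointwise inequality for the Gauss kernel.
This inequality covers all admissible exponents at once, including $r=1$ and the critical exponent.
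The same iteration gives their comparison principle, without its additional hypotheses.
\end{abstract}

\section{Introduction}
We consider the problem
\begin{equation}
\label{eq:P}
\left\{
\begin{array}{ll}
\partial_t u=\Delta u, & x\in\Omega,\ t>0,\vspace{3pt}\\
\nabla u\cdot\nu(x)=F(u):=|u|^{p-1}u,\qquad & x\in\pO,\ t>0,\vspace{3pt}\\
u(x,0)=\varphi(x), & x\in\Omega.
\end{array}
\right.
\end{equation}
Here $p>1$, $\Omega\subset\R^N$ $(N\ge1)$ is a possibly unbounded domain,
uniformly regular of class $C^1$ in the sense of \cite[Section~1]{QS},
and $\nu$ is its exterior unit normal.

Unbounded initial functions have been treated in several settings:
see \cite{ACR} for bounded domains, \cite{AFP} and \cite{HI} for the half-space,
and \cite{IS2} for data that grow away from the boundary.
Ishige and Sato \cite{IS} solved \eqref{eq:P} on general domains
for sign-changing data in uniformly local $L^r$ spaces.
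Their lower bound for the existence time is scale invariant,
and it leads to sharp estimates of the blow-up time and of the blow-up rate.
Our purpose is to give a simpler proof of their theorem.
\vspace{5pt}

Let $B(x,\rho)$ be the open ball with center $x$ and radius $\rho$,
and put $\Omega(x,\rho):=\Omega\cap B(x,\rho)$.
For $1\le r<\infty$, the space $L^r_{uloc,\rho}(\Omega)$ consists of the measurable functions $f$ with
$$
\|f\|_{r,\rho}:=\sup_{x\in\oO}\|f\|_{L^r(\Omega(x,\rho))}<\infty.
$$
Different values of $\rho$ give equivalent norms.
The closure in this space of $BUC(\Omega)$, the bounded uniformly continuous functions,
is written ${\cal L}^r_{uloc,\rho}(\Omega)$.

Let $\sigma$ be the surface measure on $\pO$.
We fix $\rho_*\in(0,\infty]$ and constants $c_1$, $c_2$ such that
\begin{align}
\label{eq:trace}
\int_{\pO}|v|\,d\sigma & \le c_1\int_\Omega|\nabla v|\,dy,\\
\label{eq:GN}
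\int_\Omega|v|^{2+\frac4N}\,dy & \le c_2\left(\int_\Omega v^2\,dy\right)^{\frac2N}\int_\Omega|\nabla v|^2\,dy
\end{align}
whenever $v\in C^1_0(B(x,\rho))$, $x\in\oO$ and $0<\rho<\rho_*$.
These are condition (1.3) of \cite{IS} and the case $\alpha=2+4/N$, $\beta=2$ of condition (1.5) of \cite{IS}.
Thus every $\rho_*$ allowed there is allowed here, including $\rho_*=\infty$ when
$\Omega$ lies above the graph of a $C^1$ function with bounded gradient.
The notion of solution is also that of \cite{IS}.

\begin{definition}
\label{def:sol}
A continuous function $u$ on $\oO\times(0,T]$ is an
$L^r_{uloc}(\Omega)$-solution of \eqref{eq:P} in $\Omega\times[0,T]$ if the following hold.
\begin{itemize}
\item For all $\tau\in(0,T)$ and $R>0$, $u$ is bounded on $\Omega\times(\tau,T)$
and belongs to $L^2(\tau,T:W^{1,2}(\Omega(0,R)))$.
\item With $u(0):=\varphi$, we have $u\in C([0,T):L^r_{uloc,\rho}(\Omega))$ for some $\rho>0$.
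\item With $g=F(u)$, every $\phi\in C_0^\infty(\R^N\times(0,T))$ satisfies
\begin{equation}
\label{eq:weak}
\int\!\!\int_\Omega\{-u\,\partial_t\phi+\nabla u\cdot\nabla\phi\}\,dyds
=\int\!\!\int_{\pO}g\,\phi\,d\sigma ds.
\end{equation}
\end{itemize}
A solution in $\Omega\times[0,T)$ is a function that is a solution in $\Omega\times[0,T']$ for each $T'\in(0,T)$.
\end{definition}

Put $p_*:=1+1/N$. The following two theorems contain Theorems~1.1 and 1.2 of \cite{IS}.

\begin{theorem}
\label{thm:1}
Let $1\le r<\infty$ satisfy
\begin{equation}
\label{eq:r}
r\ge N(p-1)\ \mbox{ if }\ p>p_*,\qquad
r>1\ \mbox{ if }\ p=p_*,\qquad
r\ge1\ \mbox{ if }\ p<p_*.
\end{equation}
There are positive constants $\gamma_1$ and $C$, depending only on $N$, $p$, $r$, $c_1$ and $c_2$,
with the following property.
If $0<\rho<\rho_*/2$, $\varphi\in{\cal L}^r_{uloc,\rho}(\Omega)$ and
\begin{equation}
\label{eq:small}
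\rho^{\frac1{p-1}-\frac Nr}\|\varphi\|_{r,\rho}\le\gamma_1,
\end{equation}
then \eqref{eq:P} has an $L^r_{uloc}(\Omega)$-solution $u$ in $\Omega\times[0,\rho^2]$, and
\begin{equation}
\label{eq:est}
\|u(t)\|_{r,\rho}+t^{\frac N{2r}}\|u(t)\|_{L^\infty(\Omega)}\le C\|\varphi\|_{r,\rho},
\qquad 0<t\le\rho^2.
\end{equation}
\end{theorem}

\begin{theorem}
\label{thm:2}
Let $r$ be as in Theorem~{\rm\ref{thm:1}}, and let $v$, $w$ be $L^r_{uloc}(\Omega)$-solutions in $\Omega\times[0,T)$.
If $v(0)\le w(0)$ almost everywhere, then $v\le w$ in $\Omega\times(0,T)$.
\end{theorem}

Two comments are in order.
\begin{itemize}
\item[(i)]
In \cite{IS} the comparison principle is stated for data satisfying a condition like \eqref{eq:small}.
When $r=1$, the solutions are also required to be $O(t^{-1/(2(p-1))})$ as $t\to0$.
Neither hypothesis is needed here.
\item[(ii)]
The proof also gives a pointwise bound for $u$ and Lipschitz dependence on $\varphi$.
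See Lemma~\ref{lem:picard}.
\end{itemize}
We recover \cite[Corollary~1.1]{IS} in the following form.

\begin{corollary}
\label{cor:1}
Let $r$ be as in Theorem~{\rm\ref{thm:1}}.
\begin{itemize}
\item[{\rm(i)}] Each $\varphi\in{\cal L}^r_{uloc,1}(\Omega)$, and in particular each $\varphi\in L^r(\Omega)$,
generates a unique local-in-time $L^r_{uloc}(\Omega)$-solution.
\item[{\rm(ii)}] If $\rho_*=\infty$, $r=N(p-1)>1$ and $\|\varphi\|_{L^r(\Omega)}\le\gamma_1$,
then this solution is global, and
$\|u(t)\|_{L^r(\Omega)}+t^{\frac1{2(p-1)}}\|u(t)\|_{L^\infty(\Omega)}\le C\|\varphi\|_{L^r(\Omega)}$ for all $t>0$.
\end{itemize}
\end{corollary}

The proof in \cite{IS} starts from classical solutions with approximate data.
It controls them through two stopping times, a Moser iteration and localized nonlinear energy estimates,
and then passes to the limit by compactness.
The case $r=1$ requires a second argument, based on time-weighted gradient estimates.

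Our idea is as follows. Set
\begin{equation}
\label{eq:Gamma}
\Gamma(x,t):=(16\pi t)^{-\frac N2}\exp\left(-\frac{|x|^2}{16t}\right),
\qquad
\theta:=\frac{N(p-1)}{2r}.
\end{equation}
We measure $u$ pointwise against a multiple $U$ of $(\Gamma(t)*|\varphi|^r)^{1/r}$,
a function for which \eqref{eq:est} is immediate.
Where $|u|\le2U$, the Lipschitz constant of $F$ at time $s$ is a small multiple of $s^{-\theta}$.
So it suffices to show that the boundary flux $s^{-\theta}U$ produces a temperature not exceeding $CU$.
Completing a square and using H\"older's inequality reduces this to the boundedness, for $0<t\le1$, of
$$
\int_0^t(t-s)^{-\frac12}\Big(\frac ts\Big)^{\frac1{2r}}s^{-\theta}\,ds.
$$
For $r\ge 1$ this holds exactly under \eqref{eq:r}.
Consequently there is no distinction of cases, no continuation or compactness argument,
and no use of an existence theory for the nonlinear problem with bounded data.

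The closest earlier argument is that of Hisa and Ishige \cite[Theorems~1.3 and 1.4]{HI}.
For nonnegative data on the half-space, where the Neumann heat semigroup $S(t)$ is explicit,
they construct solutions of the integral equation below $2S(t)\varphi$ if $p<p_*$,
and below $2(S(t)\varphi^a)^{1/a}$ with $1<a<p$.
Majorants of this form come from the work of Robinson and Sier\.z\c{e}ga \cite{RS},
which builds on that of Weissler \cite{W}; see also \cite{IKS}.
We take the form of $U$ from these papers, and our Lemma~\ref{lem:key} plays the role of \cite[Lemma~5.1]{HI}.
The difference is that we estimate the \emph{linear} boundary operator,
and that we build $U$ from the Euclidean kernel $\Gamma$ and the exponent $r$ itself.
One computation then handles every domain and every $r$.
It also applies to differences of solutions, and so gives sign-changing solutions,
continuity at $t=0$ and comparison.
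For Theorem~\ref{thm:2} we restart the solutions at a positive time, as Brezis and Cazenave \cite{BC} do.
\vspace{5pt}

Section~2 concerns the linear Neumann problem.
Its results are classical in nature, but we prove them, since we need constants that depend only on
$N$, $c_1$ and $c_2$.
Theorem~\ref{thm:1} is proved in Section~3, and Theorem~\ref{thm:2} and Corollary~\ref{cor:1} in Section~4.

\section{Preliminaries}
Replace $\Omega$ by $\rho^{-1}\Omega$ and $u$ by $\rho^{1/(p-1)}u(\rho x,\rho^2t)$.
This preserves problem \eqref{eq:P} and the constants $c_1$, $c_2$,
and it reduces Theorem~\ref{thm:1} to the case $\rho=1$.
In Sections~2 and 3 we therefore assume that
$$
\rho=1,\qquad\rho_*>2.
$$
Constants denoted by $C$ depend at most on $N$, $p$, $r$, $c_1$ and $c_2$.
We write $\|\cdot\|_q$ for the norm of $L^q(\Omega)$, $(\cdot,\cdot)$ for the inner product of $L^2(\Omega)$,
and $V:=W^{1,2}(\Omega)$.
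Restrictions of functions in $C_0^\infty(\R^N)$ are dense in $V$.
Hence, for $v\in V$, $x\in\oO$ and $\zeta\in C_0^\infty(B(x,2))$,
we may apply \eqref{eq:trace} to $(\zeta v)^2$ and \eqref{eq:GN} to $\zeta v$.

Let $\Delta$ be the Neumann Laplacian, that is, the self-adjoint operator in $L^2(\Omega)$ for which
$-\Delta$ has the form $\int_\Omega\nabla u\cdot\nabla v\,dy$ on $V$. Let $S(t):=e^{t\Delta}$.
We quote three textbook facts.
\begin{itemize}
\item[(A)]
$S(t)$ preserves positivity and does not increase the $L^\infty$ norm \cite[Section~1.3]{D2}.
It therefore satisfies the Cauchy--Schwarz and Jensen inequalities
$$
(S(t)(hf))^2\le S(t)(h^2f)\,S(t)f,\qquad (S(t)f)^q\le S(t)(f^q)
$$
for $0\le f\in L^2\cap L^\infty$, $h\in L^\infty$ and $q\ge1$.
By the spectral theorem, $\|S(t)f\|_2$, $t^{1/2}\|\nabla S(t)f\|_2$ and $t\|\Delta S(t)f\|_2$ are at most $\|f\|_2$.
\item[(B)]
(J.-L. Lions; see \cite[Chapter~XVIII]{DL}.)
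Given $f\in L^2(\Omega)$ and $\ell\in L^2(0,1:V^*)$, there is $u\in C([0,1]:L^2(\Omega))\cap L^2(0,1:V)$
with $u'\in L^2(0,1:V^*)$, $u(0)=f$ and
$\langle u',\phi\rangle+(\nabla u,\nabla\phi)=\langle\ell,\phi\rangle$ for $\phi\in V$ and almost all $t$.
Functions of this class obey the product rule and
$\frac d{dt}\|u_+\|_2^2=2\langle u',u_+\rangle$, where $u_+:=\max\{u,0\}$.
\item[(C)]
There are $\delta$, $C_\Omega>0$, depending on $\Omega$, such that
$$
|v(x)-v(y)|\le C_\Omega(\|v\|_\infty+\|\Delta v\|_\infty)|x-y|^\delta,\qquad x,y\in\oO,
$$
for all $v\in D(\Delta)$ with $v$ and $\Delta v$ bounded.
This is the interior H\"older estimate \cite[Theorem~8.24]{GT},
applied near $\pO$ after flattening the boundary and reflecting evenly. (It is elementary if $N=1$.)
\end{itemize}
Fact (C) is used only to obtain continuity up to the boundary, for which \cite{IS} also quotes a regularity theorem.
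Its constants do not enter \eqref{eq:small} or \eqref{eq:est}.

Let $Q$ be a closed cube of diameter $d<1$ containing a point $z\in\oO$.
Then $Q\subset B(z,1)$. Applying \eqref{eq:trace} to a cut-off function in $B(z,2d)$ that equals $1$ on $Q$, we get
\begin{equation}
\label{eq:cube}
\int_{\Omega\cap Q}|f|^r\,dy\le\|f\|_{r,1}^r,\qquad\sigma(\pO\cap Q)\le Cd^{N-1}.
\end{equation}
These bounds are trivial if $Q$ does not meet $\oO$.
Covering a ball by cubes, we obtain, for $x\in\R^N$ and $R\ge1$,
\begin{equation}
\label{eq:ball}
\int_{\Omega(x,R)}|f|^r\,dy\le CR^N\|f\|_{r,1}^r,\qquad\sigma(\pO\cap B(x,R))\le CR^N.
\end{equation}

\begin{lemma}
\label{lem:gauss}
For $x\in\R^N$ and $0<t\le2$,
$$
\int_\Omega\Gamma(x-y,t)|f(y)|^r\,dy\le Ct^{-\frac N2}\|f\|_{r,1}^r,
\qquad
\int_{\pO}\Gamma(x-y,t)\,d\sigma(y)\le Ct^{-\frac12}.
$$
\end{lemma}
{\bf Proof.}
Tile $\R^N$ by a grid of cubes $Q$ of diameter $\sqrt t/2$ with a vertex at $x$.
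By scaling, $\sum_Q\sup_{y\in Q}\Gamma(x-y,t)=Ct^{-N/2}$. Now use \eqref{eq:cube}.
$\Box$\vspace{5pt}

The next lemma is the Gaussian upper bound for the Neumann heat kernel (compare \cite{CKO} and \cite{D2}).
The proof uses the exponential weights of Davies \cite{D1}
and an iteration over exponents of Moser's type, as in \cite{FS}.

\begin{lemma}
\label{lem:kernel}
$S(t)$ has a symmetric kernel $G(x,y,t)$ that is uniformly continuous on $\oO\times\oO\times[\tau,1]$
for each $\tau\in(0,1)$. There is $A=A(N,c_2)$ such that
\begin{equation}
\label{eq:G}
0\le G(x,y,t)\le A\,\Gamma(x-y,t),\qquad x,y\in\oO,\quad0<t\le1.
\end{equation}
\end{lemma}
{\bf Proof.}
Let $0<t\le1$ and $\alpha:=2+4/N$.
Cover $\oO$ by balls $B(x_j,1)$, where the points $x_j\in\oO$ have mutual distances at least $1$.
Take cut-off functions $\zeta_j$ in $B(x_j,2)$ equal to $1$ on $B(x_j,1)$.
Summing \eqref{eq:GN} for $\zeta_jv$ over $j$ gives
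$\|v\|_\alpha^\alpha\le C\|v\|_2^{4/N}(\|\nabla v\|_2^2+\|v\|_2^2)$ for $v\in V$. By (A),
\begin{equation}
\label{eq:2alpha}
\|S(t)f\|_\alpha\le Ct^{-1/\alpha}\|f\|_2.
\end{equation}
For a bounded Lipschitz function $\eta$ with $|\nabla\eta|\le\lambda$,
consider the semigroup $S_\eta(t)f:=e^\eta S(t)(e^{-\eta}f)$.
The function $w=S_\eta(t)f$ satisfies
$$
\frac12\frac d{dt}\|w\|_2^2=-(\nabla(e^{-\eta}w),\nabla(e^\eta w))=\|w\nabla\eta\|_2^2-\|\nabla w\|_2^2,
$$
so that $\|S_\eta(t)f\|_2\le e^{\lambda^2t}\|f\|_2$.
If $0\le f\in L^2\cap L^\infty$ and $q\ge2$, then (A) gives
$$
(S_\eta(t)f)^q\le S_{q\eta}(t)(f^{q/2})\cdot S(t)(f^{q/2}).
$$
Estimate the first factor in $L^2$ and the second in $L^\alpha$ by \eqref{eq:2alpha}.
With $\kappa:=(N+2)/(N+1)$ we have $1/\kappa=1/2+1/\alpha$, and H\"older's inequality yields
$$
\|S_\eta(t)f\|_{\kappa q}\le(Ct^{-1/\alpha})^{1/q}e^{q\lambda^2t}\|f\|_q.
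$$
Apply this successively with the exponents $q_j:=2\kappa^j$ and the times
$t_j:=(1-\kappa^{-2})\kappa^{-2j}t$, $j\ge0$. Since
$$
\sum t_j=t,\qquad\sum q_jt_j\le4t,\qquad\sum\frac1{\alpha q_j}=\frac N4,\qquad\sum\frac j{q_j}<\infty,
$$
the $L^{q_n}$ norm of $S_\eta(t_0+\dots+t_{n-1})f$ is at most $Ct^{-N/4}e^{4\lambda^2t}\|f\|_2$.
These functions tend to $S_\eta(t)f$ in $L^2$, and $q_n\to\infty$. Hence
\begin{equation}
\label{eq:2infty}
\|S_\eta(t)f\|_\infty\le Ct^{-\frac N4}e^{4\lambda^2t}\|f\|_2.
\end{equation}
By positivity and density this holds for all $f\in L^2(\Omega)$.

Take $\eta=0$ and $\tau\le t\le1$. By \eqref{eq:2infty} and (A), both $S(t)f$ and
$\partial_tS(t)f=\Delta S(t)f=S(t/2)\Delta S(t/2)f$ are bounded by $C_\tau\|f\|_2$.
By (C) and the Riesz representation theorem, $[S(t)f](x)=(k_{x,t},f)$, where
$(x,t)\mapsto k_{x,t}\in L^2(\Omega)$ is bounded and uniformly continuous on $\oO\times[\tau,1]$.
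Thus
$$
G(x,y,t):=(k_{x,t/2},k_{y,t/2})=[S(t/2)k_{x,t/2}](y)
$$
is a symmetric kernel for $S(t)$ with the stated continuity, and $G\ge0$ by (A).

Finally, the adjoint of $S_\eta(t)$ is $S_{-\eta}(t)$,
so the bound in \eqref{eq:2infty} also holds from $L^1$ to $L^2$.
Composing the two bounds at time $t/2$, we obtain
$$
e^{\eta(x)-\eta(y)}G(x,y,t)\le Ct^{-\frac N2}e^{4\lambda^2t}.
$$
The choice $\eta(z):=\lambda\min\{|z-y|,|x-y|\}$ with $\lambda:=|x-y|/(8t)$ gives \eqref{eq:G}.
$\Box$\vspace{5pt}

For $x\in\oO$ and $0<t\le1$ we now write
\begin{align*}
[S(t)f](x) & :=\int_\Omega G(x,y,t)f(y)\,dy,\\
K[g](x,t) & :=\int_0^t\int_{\pO}G(x,y,t-s)g(y,s)\,d\sigma(y)ds,
\end{align*}
whenever the integrals converge absolutely. Lemmas~\ref{lem:gauss} and \ref{lem:kernel} show that
\begin{equation}
\label{eq:bdd}
|[S(t)f](x)|\le A\|f\|_\infty,\qquad|K[g](x,t)|\le C\sqrt t\,\sup|g|.
\end{equation}

The last two lemmas connect these integrals with \eqref{eq:weak}. They involve bounded functions only.
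Let $g$ be bounded and measurable on $\pO\times(a,b)$.
A \emph{bounded solution on $[a,b]$ with flux $g$} is a bounded function $u$ that belongs to
$$
C([a,b]:L^2(\Omega(0,R)))\cap L^2(a,b:W^{1,2}(\Omega(0,R)))
$$
for all $R>0$ and satisfies \eqref{eq:weak} for all $\phi\in C_0^\infty(\R^N\times(a,b))$.

\begin{lemma}
\label{lem:energy}
{\rm(i)} Let $u$ be a bounded solution on $[a,b]$ with flux $g$.
If $u(a)\le0$ and $|g|\le L|u|$ on $\pO\times(a,b)$ for some constant $L$, then $u\le0$.
\newline
{\rm(ii)} Let $u_n$ be bounded solutions on $[a,b]$ with fluxes $g_n$, where $u_n$ and $g_n$ are bounded uniformly in $n$.
Suppose that $g_n\to g$ almost everywhere and that $u_n(t)\to u(t)$ almost everywhere for each $t\in[a,b]$.
Then $u$ is a bounded solution on $[a,b]$ with flux $g$.
\end{lemma}
{\bf Proof.}
Let $u$ be a bounded solution with flux $g$, and let $0\le\zeta\in C_0^\infty(\R^N)$.
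By \eqref{eq:weak}, $\zeta u$ belongs to the class in (B), and testing with $\zeta^2u_+$ gives
\begin{equation}
\label{eq:energy}
\frac12\|\zeta u_+\|_2^2\Big|_a^t+\int_a^t\|\nabla(\zeta u_+)\|_2^2\,ds
=\int_a^t\|u_+\nabla\zeta\|_2^2\,ds+\int_a^t\int_{\pO}g\,u_+\zeta^2\,d\sigma ds.
\end{equation}
For (i), let $x\in\oO$ and let $\zeta$ be a cut-off function in $B(x,2)$ equal to $1$ on $B(x,1)$.
By \eqref{eq:trace},
$$
L\int_{\pO}(\zeta u_+)^2\,d\sigma\le\|\nabla(\zeta u_+)\|_2^2+c_1^2L^2\|\zeta u_+\|_2^2.
$$
By \eqref{eq:energy} and \eqref{eq:ball}, the bounded function $m(t):=\|u_+(t)\|_{2,1}^2$
satisfies $m(t)\le C(1+L^2)\int_a^tm\,ds$. Hence $m=0$.

For (ii), apply \eqref{eq:energy} to $\pm(u_n-u_k)$.
By dominated convergence, the initial term and the right-hand side tend to $0$ as $n,k\to\infty$, uniformly in $t$.
Thus $\zeta u_n$ converges in $C([a,b]:L^2(\Omega))\cap L^2(a,b:V)$, and we can pass to the limit in \eqref{eq:weak}.
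$\Box$

\begin{lemma}
\label{lem:duhamel}
Let $f$ and $g$ be bounded and measurable on $\Omega$ and $\pO\times(0,1)$, respectively.
Then $u:=S(t)f+K[g]$, with $u(0):=f$, is a bounded solution on $[0,1]$ with flux $g$.
It is uniformly continuous on $\oO\times[\tau,1]$ for each $\tau\in(0,1)$,
and on $\oO\times[0,1]$ if $f\in BUC(\Omega)$.
\end{lemma}
{\bf Proof.}
Suppose first that $f$ and $g$ have bounded supports.
Let $\tilde u$ be given by (B) with $\langle\ell(s),\phi\rangle:=\int_{\pO}g(s)\phi\,d\sigma$.
For $h\in C_0^\infty(\Omega)$, the product rule gives
$$
\frac d{ds}(\tilde u(s),S(t-s)h)=\int_{\pO}g(s)\,S(t-s)h\,d\sigma.
$$
Integrating over $(0,t)$ and using the symmetry of $G$, we find $\tilde u(t)=u(t)$.
For general data, multiply $f$ and $g$ by the characteristic function of $B(0,n)$,
and use \eqref{eq:bdd} and Lemma~\ref{lem:energy}~(ii). This proves the first assertion.

Let $0<\epsilon<\tau$. Take a Lipschitz function $0\le\chi(z,t)\le1$ that equals $1$
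if $|z|\le1/\epsilon$ and $t\ge\epsilon$, and vanishes if $|z|\ge2/\epsilon$ or $t\le\epsilon/2$.
Define $u_\epsilon$ as $u$, but with the kernel $\chi(x-y,t)G(x,y,t)$.
This kernel, extended by $0$ to $t\le0$, is uniformly continuous, and by \eqref{eq:ball} so is $u_\epsilon$.
Since $\Gamma(z,t)\le C\epsilon\,\Gamma(z,2t)$ for $|z|\ge1/\epsilon$ and $t\le1$, Lemma~\ref{lem:gauss} gives
$$
|u-u_\epsilon|\le C\sqrt\epsilon\,(\|f\|_\infty+\sup|g|)\quad\mbox{on}\quad\oO\times[\tau,1].
$$
Hence $u$ is uniformly continuous there.

Lemma~\ref{lem:energy}~(i), applied to $\pm(S(t)1-1)$, shows that $S(t)1=1$. Therefore
$$
|u(x,t)-f(x)|\le A\int_\Omega\Gamma(x-y,t)|f(y)-f(x)|\,dy+C\sqrt t\,\sup|g|.
$$
If $f\in BUC(\Omega)$, the right-hand side tends to $0$ uniformly in $x$ as $t\to0$.
$\Box$

\section{Proof of Theorem~\ref{thm:1}}
For $f\in L^r_{uloc,1}(\Omega)$, $x\in\oO$ and $0<t\le1$, define
$$
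U_f(x,t):=A\left(\int_\Omega\Gamma(x-z,t)|f(z)|^r\,dz\right)^{1/r}.
$$
Since $\int_{\R^N}\Gamma(z,t)\,dz=1$, there is a constant $C_0$ such that
\begin{equation}
\label{eq:U}
S(t)|f|\le U_f(t)\le C_0t^{-\frac N{2r}}\|f\|_{r,1},
\qquad
\|U_f(t)\|_{r,1}\le C_0\|f\|_{r,1}.
\end{equation}
Indeed, the first inequality follows from \eqref{eq:G} and H\"older's inequality,
the second from Lemma~\ref{lem:gauss}, and the third from Fubini's theorem and \eqref{eq:ball}.
The next lemma is the heart of the proof.

\begin{lemma}
\label{lem:key}
Assume \eqref{eq:r}, and let $\theta$ be as in \eqref{eq:Gamma}.
There is a constant $C_*$ such that, for all $f\in L^r_{uloc,1}(\Omega)$,
$$
K[s^{-\theta}U_f]\le C_*U_f\quad\mbox{on}\quad\oO\times(0,1].
$$
\end{lemma}
{\bf Proof.}
Let $0<s<t\le1$. Completing the square gives the familiar Brownian bridge identity
$$
\Gamma(x-y,t-s)\,\Gamma(y-z,s)
=\Gamma(x-z,t)\,\Gamma\Big(y-\frac{sx+(t-s)z}t,\frac{s(t-s)}t\Big).
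$$
Integrate it over $y\in\pO$ using Lemma~\ref{lem:gauss}, and then against $A^r|f(z)|^r\,dz$. This gives
$$
\int_{\pO}\Gamma(x-y,t-s)U_f(y,s)^r\,d\sigma(y)\le C(t-s)^{-\frac12}\Big(\frac ts\Big)^{\frac12}U_f(x,t)^r.
$$
The measure $\Gamma(x-y,t-s)\,d\sigma(y)$ has mass at most $C(t-s)^{-1/2}$. So, by H\"older's inequality,
$$
\int_{\pO}\Gamma(x-y,t-s)U_f(y,s)\,d\sigma(y)\le C(t-s)^{-\frac12}\Big(\frac ts\Big)^{\frac1{2r}}U_f(x,t).
$$
Multiplying by $s^{-\theta}$, integrating in $s=t\xi$ and using \eqref{eq:G}, we arrive at
$$
K[s^{-\theta}U_f](x,t)\le C\,U_f(x,t)\,t^{\frac12-\theta}\int_0^1(1-\xi)^{-\frac12}\xi^{-\theta-\frac1{2r}}\,d\xi.
$$
Condition \eqref{eq:r} says that $\theta\le1/2$ and $1/(2r)\le1/2$, and that at least one of these inequalities is strict.
Hence $t^{1/2-\theta}\le1$ and the last integral is finite.
$\Box$\vspace{5pt}

Define $\gamma>0$ and ${\cal B}$ by
$$
p(2C_0\gamma)^{p-1}=\frac1{2C_*},
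\qquad
{\cal B}:=\{\varphi\in L^r_{uloc,1}(\Omega):\|\varphi\|_{r,1}\le\gamma\}.
$$
Like $C_0$ and $C_*$, the number $\gamma$ depends only on $N$, $p$, $r$, $c_1$ and $c_2$.

\begin{lemma}
\label{lem:picard}
To each $\varphi\in{\cal B}$ one can assign a Borel function $u^\varphi$ on $\oO\times(0,1]$ such that
\begin{equation}
\label{eq:int}
u^\varphi=S(t)\varphi+K[F(u^\varphi)]
\end{equation}
and, for all $\varphi$, $\psi\in{\cal B}$,
\begin{equation}
\label{eq:main}
|u^\varphi|\le2U_\varphi,\qquad u^\varphi-u^\psi\le2U_{(\varphi-\psi)_+}.
\end{equation}
\end{lemma}
{\bf Proof.}
Since $F$ is increasing and $F'(a)=p|a|^{p-1}$, the choice of $\gamma$ gives
\begin{equation}
\label{eq:lip}
F(a)-F(b)\le\frac{s^{-\theta}}{2C_*}(a-b)_+
\qquad\mbox{if}\quad|a|,|b|\le2C_0\gamma s^{-\frac N{2r}}.
\end{equation}
Set $u_0^\varphi:=0$ and $u_{k+1}^\varphi:=S(t)\varphi+K[F(u_k^\varphi)]$.
We show by induction that the $k$-th iterates satisfy \eqref{eq:main} for all $\varphi$, $\psi\in{\cal B}$.
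This is clear for $k=0$. Suppose that it holds for some $k$.
By \eqref{eq:U} we may apply \eqref{eq:lip} to the values of the $k$-th iterates.
Lemma~\ref{lem:key} then shows that the next iterates are well defined and that, with $f:=(\varphi-\psi)_+$,
$$
u_{k+1}^\varphi-u_{k+1}^\psi\le U_f+\frac1{2C_*}K[s^{-\theta}\,2U_f]\le2U_f.
$$
Taking $\psi=0$ or $\varphi=0$, and noting that $u_{k+1}^0=0$,
we obtain the first bound in \eqref{eq:main} as well.

In the same way, \eqref{eq:lip} and Lemma~\ref{lem:key} give
$|u_{k+1}^\varphi-u_k^\varphi|\le2^{-k}U_\varphi$ by induction.
Thus $u_k^\varphi$ converges at every point.
The limit satisfies \eqref{eq:main}, and it satisfies \eqref{eq:int} by dominated convergence.
$\Box$\vspace{5pt}

\noindent
{\bf Proof of Theorem~\ref{thm:1}.}
Recall that $\rho=1$. Let $\gamma_1:=\gamma/2$ and $u:=u^\varphi$, with $u(0):=\varphi$.
Estimate \eqref{eq:est} follows from \eqref{eq:U} and \eqref{eq:main}.
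It remains to check Definition~\ref{def:sol}.

Choose $\varphi_n\in BUC(\Omega)\cap{\cal B}$ with $\|\varphi_n-\varphi\|_{r,1}\to0$, and put $u_n:=u^{\varphi_n}$.
By \eqref{eq:main}, $|u_n|\le2A\|\varphi_n\|_\infty$.
Hence, by \eqref{eq:int} and Lemma~\ref{lem:duhamel}, $u_n$ is a bounded solution on $[0,1]$ with flux $F(u_n)$,
it is uniformly continuous on $\oO\times[0,1]$, and $u_n(0)=\varphi_n$.
By \eqref{eq:U} and \eqref{eq:main} again,
$$
\|u_n(t)-u(t)\|_{r,1}+t^{\frac N{2r}}\sup_{\oO}|u_n(t)-u(t)|\le C\|\varphi_n-\varphi\|_{r,1},\qquad0<t\le1.
$$
Consequently $u\in C([0,1]:L^r_{uloc,1}(\Omega))$,
and $u_n\to u$ uniformly on $\oO\times[\tau,1]$ for each $\tau\in(0,1)$.
In particular $u$ is continuous on $\oO\times(0,1]$.
By Lemma~\ref{lem:energy}~(ii), $u$ is a bounded solution with flux $F(u)$ on each $[\tau,1]$.
These are all the requirements of Definition~\ref{def:sol}.
$\Box$

\section{Proof of Theorem~\ref{thm:2} and Corollary~\ref{cor:1}}
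We return to a general $\rho_*$.
If $f$ is a limit of bounded functions in $L^r_{uloc,1}(\Omega)$, then
\begin{equation}
\label{eq:vanish}
\lim_{\rho\to0}\rho^{\frac1{p-1}-\frac Nr}\|f\|_{r,\rho}=0.
\end{equation}
Indeed, since $r\ge N(p-1)$, for $\rho\le1$ and any bounded $h$ this quantity is at most
$\|f-h\|_{r,1}+C\rho^{1/(p-1)}\|h\|_\infty$.
\vspace{5pt}

\noindent
{\bf Proof of Theorem~\ref{thm:2}.}
By Definition~\ref{def:sol}, \eqref{eq:vanish} applies to $v(0)$ and $w(0)$.
After the rescaling of Section~2 with a small $\rho$, we may therefore assume that
$\rho_*>2$, that $T>2$, and that $v(\tau)$, $w(\tau)\in{\cal B}$ for all small $\tau>0$.

Fix such a $\tau<1$. The function $v(\cdot+\tau)$ is a bounded solution on $[0,1]$.
Since $v(\tau)$ is bounded, so is $u^{v(\tau)}$, by \eqref{eq:main}.
By Lemma~\ref{lem:duhamel}, it too is a bounded solution on $[0,1]$, with the same initial value.
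Both functions are continuous on $\oO\times(0,1]$, and the flux of each is $F$ of its boundary values.
As $F$ is locally Lipschitz, Lemma~\ref{lem:energy}~(i) applies to their difference with either sign, and so they coincide.
The same is true of $w(\cdot+\tau)$ and $u^{w(\tau)}$. Now \eqref{eq:U} and \eqref{eq:main} give
$$
v(x,t+\tau)-w(x,t+\tau)\le2C_0t^{-\frac N{2r}}\|(v(\tau)-w(\tau))_+\|_{r,1},\qquad x\in\oO,\quad0<t\le1.
$$
As $\tau\to0$, the norm on the right tends to $\|(v(0)-w(0))_+\|_{r,1}=0$. Thus $v\le w$ for $0<t\le1$.
For later times, apply Lemma~\ref{lem:energy}~(i) to $v-w$ on $[1,T']$, where $1<T'<T$.
$\Box$\vspace{5pt}

\noindent
{\bf Proof of Corollary~\ref{cor:1}.}
Assertion (i) follows from \eqref{eq:vanish} and Theorems~\ref{thm:1} and \ref{thm:2}.
Under the hypotheses of (ii), condition \eqref{eq:small} holds for every $\rho>0$.
By Theorem~\ref{thm:2}, the solutions obtained for different $\rho$ fit together into a global one,
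and \eqref{eq:est} gives the $L^\infty$ bound.
The inequality $|u|\le2U_\varphi$ is invariant under the rescaling, so it holds for all $t>0$.
Integrating its $r$-th power, we obtain $\|u(t)\|_{L^r(\Omega)}\le2A\|\varphi\|_{L^r(\Omega)}$.
$\Box$

\end{document}
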